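\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the characterization of\\
lognormal $\star$-scale invariant random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allez, Rhodes and Vargas studied stationary random measures that solve
Mandelbrot's star equation at every scale with lognormal weights. Under a
moment hypothesis and a decorrelation hypothesis, they proved that such a
measure is a Gaussian multiplicative chaos times an independent factor, and
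they determined its kernel. We give a short, self-contained proof of this
theorem and of its converse. The main step is a law of large numbers in which
the variance of the weight does not appear. A first moment suffices to identify
the measure, and on the line the decorrelation hypothesis can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A random measure is multifractal when the moments of the mass of a small ball
follow power laws whose exponent is nonlinear in the order of the moment. The
basic examples come from turbulence: they are Mandelbrot's cascades
\cite{Man,KP}. The law of a cascade solves a fixed point problem, the star
equation, which says that the measure consists of reduced copies of itself
multiplied by random weights. A cascade is tied to one scale ratio and is not
stationary. Kahane's Gaussian multiplicative chaos \cite{Kah}, surveyed in
\cite{RV}, provides models without these restrictions. Allez, Rhodes and Vargas
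\cite{ARV} wrote down a star equation for stationary measures and all scale
ratios. They showed that, for lognormal weights and under mild hypotheses, its
solutions are the random multiples of an explicit family of chaos measures.

Their proof begins with a conditional two-point formula and mixing estimates
for the unknown measure. Kahane's convexity inequality then controls its
moments at small scales. The moments of order slightly above $1$ are shown to
agree with those of a chaos, and analytic continuation identifies the law. The
kernel is found last, by almost everywhere differentiation and the
Bochner--Schwartz theorem. The converse quotes Kahane's theorem on moments. The
only other proof we know is the extension to infinitely divisible weights by
Rhodes, Sohier and Vargas \cite{RSV}, which has an additional regularity
hypothesis.

The proof below needs none of the steps just listed. We first find the
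covariance of the weights by testing the equation on two small cubes. We then
compare the solution with a chaos directly, on one probability space. The
equation writes the solution as a product of coarse weights, fine weights and a
strongly contracted copy of the solution. The fine weights can be erased at a
small cost in $L^1$ (Lemma \ref{lln}), after which the ergodic theorem turns
the contracted copy into a multiple of Lebesgue measure. The other tools are
martingale convergence, the theorems of Bochner and Prokhorov, and the
Cameron--Martin formula.

Several ingredients are borrowed. The use of the ergodic theorem, and the
splitting of a squared mass into parts near and far from the diagonal, are
taken from \cite{ARV}. Cancelling the measure from the iterated equation is the
idea behind \cite[Lemma 1]{RSV}. Junnila and Saksman \cite{JS} use the absence
of atoms to neglect the diagonal, and prove an $L^2$ relative of Lemma
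\ref{lln} for weights of bounded variance. Our two moment estimates follow the
scheme of Kahane and Peyri\`ere \cite{KP}. The use of the Cameron--Martin
formula in such estimates is standard; see \cite[Chapter 3]{BP}.

\section{Background}

Measures are nonnegative Radon measures on $\R^d$, and their convergence is
vague convergence. We write $\sigma(f)=\int f\,d\sigma$, $I_r=[0,r)^d$, $I=I_1$
and
$$\sigma^\epsilon(A)=\epsilon^d\sigma(A/\epsilon).$$
As in \cite{ARV}, a random measure $M$ is required to have finite expectation
on compact sets. Its law is determined by the laws of the variables $M(f)$,
where $f$ ranges over the set $C_c^+$ of nonnegative continuous functions with
compact support. It is stationary if its law is invariant under translations.

\subsection{Lognormal weights}

A \emph{weight} is a jointly measurable stationary Gaussian process $\omega$
with continuous covariance $c(x)=\Cov(\omega(x),\omega(0))$ and mean $-c(0)/2$.
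Every continuous covariance function belongs to a weight, because
stochastically continuous processes have measurable versions. Independent
objects are always realized on separate factors of a product space. We write
$e^\omega\sigma$ for the measure $e^{\omega(x)}\sigma(dx)$, so that
$(e^\omega\sigma)^\epsilon=e^{\omega(\cdot/\epsilon)}\sigma^\epsilon$. We have
\begin{equation}\label{gauss}
\E e^{z\omega(x)}=e^{z(z-1)c(0)/2}\quad(z\in\mathbb C),\qquad
\E e^{\omega(x)+\omega(y)}=e^{c(x-y)}.
\end{equation}
Hence, if deterministic measures $\sigma_n$ converge to $\sigma$ and
$f\in C_c^+$, then
\begin{equation}\label{cont}
\E\big|(e^\omega\sigma_n)(f)-(e^\omega\sigma)(f)\big|^2
=\iint f(x)f(y)e^{c(x-y)}\,(\sigma_n-\sigma)^{\otimes2}(dx,dy)\longrightarrow0 .
\end{equation}
Taking the $\sigma_n$ discrete shows that the law of $e^\omega\sigma$ depends
on $\omega$ only through $c$. It also extends to measures the Cameron--Martin
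formula for Gaussian vectors: under the probability $e^{\omega(x)}\p$, the
measure $e^\omega\sigma$ has the law that $e^{c(x-\cdot)}e^\omega\sigma$ has
under $\p$.

\subsection{Gaussian multiplicative chaos}\label{gmc}

Let $k$ be a continuous covariance function. The functions
$$K_t(x)=\int_0^tk(e^sx)\,ds,\qquad t\geq0,$$
are continuous covariance functions, and
\begin{equation}\label{cocycle}
K_{s+t}(x)=K_s(x)+K_t(e^sx).
\end{equation}
Given times $0=t_0<t_1<\cdots$ tending to infinity, let $\Omega_{t_n}$ be the
partial sums of a sequence of independent weights with covariances
$K_{t_{j+1}}-K_{t_j}$, and put $Q_{t_n}=e^{\Omega_{t_n}}dx$. For $f\in C_c^+$
the sequence $Q_{t_n}(f)$ is a nonnegative martingale, so $Q_{t_n}$ converges
almost surely to a stationary random measure $Q$. Any two sequences of times
can be merged into one, so the law of $Q$ does not depend on the times. This is
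Kahane's construction, in the form used in \cite[Section 4]{ARV}. The measure
$Q$ is the \emph{Gaussian multiplicative chaos} with kernel
\begin{equation}\label{kernel}
K(x)=\lim_{t\to\infty}K_t(x)=\int_1^\infty\frac{k(ux)}{u}\,du .
\end{equation}
It is written formally as $e^{X(x)-\frac12\E X(x)^2}dx$, where $X$ is centered
with covariance $K$.

By \eqref{cocycle}, the Cauchy criterion for uniform convergence of
\eqref{kernel} on $\{|x|\geq1\}$ is
\begin{equation}\label{decay}
\kappa(R):=\sup_{t\geq0}\,\sup_{|x|\geq R}|K_t(x)|\longrightarrow0
\qquad\text{as }R\to\infty .
\end{equation}
When $d=1$ we have $K_t(x)=\int_{|x|}^{e^t|x|}k(u)\,du/u$ for $x\neq0$, so
\eqref{decay} says exactly that the improper integral
$\int_1^\infty k(u)\,du/u$ converges. Under \eqref{decay}, $\kappa(\tau)$ is
finite for every $\tau>0$, since \eqref{cocycle} gives
$\kappa(\tau)\leq k(0)s+\kappa(e^s\tau)$ for all $s\geq0$.

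\section{Main results}

\subsection{Definitions}

\begin{definition}\label{defstar}
A stationary random measure $M$ is \emph{lognormal $\star$-scale invariant} if
for every $\epsilon\in(0,1)$ there is a weight $\omega_\epsilon$, independent
of $M$, such that
\begin{equation}\label{star}
M\law e^{\omega_\epsilon}M^\epsilon .
\end{equation}
The covariance of $\omega_\epsilon$ is denoted by $k_\epsilon$.
\end{definition}

In \cite{ARV}, $\omega_\epsilon$ is a stationary Gaussian process with
continuous paths. Unless $M=0$, taking expectations in \eqref{star} shows that
such a process is a weight. Definition \ref{defstar} therefore covers all the
measures of \cite{ARV}. Like \cite{RSV,DRSV}, it does not insist on continuous
paths; see Remark \ref{paths}.

\begin{definition}[\cite{ARV}]\label{defgood}
The measure is \emph{good} if each $k_\epsilon$ tends to $0$ at infinity and
$$|k_\epsilon(x)-k_\epsilon(y)|\leq C_\epsilon\,\theta\big(\min(|x|,|y|)\big)\,|x-y|
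\qquad(x,y\neq0),$$
where $C_\epsilon$ is a constant and $\theta:(0,\infty)\to\R_+$ is decreasing
with $\int_1^\infty\theta(u)\ln u\,du<\infty$.
\end{definition}

\subsection{Results}

The following is the main theorem of \cite{ARV}, where the moment of order
$1+\delta$ is assumed throughout part (i).

\begin{theorem}\label{main}
Let $d=1$.
\begin{enumerate}
\item[(i)] Let $M$ be a good lognormal $\star$-scale invariant random measure.
Then $M\law YQ$, where $Y\geq0$ is integrable and $Q$ is an independent
Gaussian multiplicative chaos. Its kernel is a convergent improper integral
\begin{equation}\label{struct}
K(r)=\int_{|r|}^\infty\frac{k(u)}{u}\,du\qquad(r\neq0),
\end{equation}
where $k$ is a continuous covariance function. If
$\E M([0,1])^{1+\delta}<\infty$ for some $\delta>0$, then $Y\in L^{1+\delta}$
and $k(0)\leq2/(1+\delta)$.
\item[(ii)] Conversely, let $\delta>0$ and let $k$ be a continuous covariance
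function such that \eqref{struct} converges and $k(0)\leq2/(1+\delta)$. Let $Q$
be the chaos with kernel \eqref{struct}, and let $Y\in L^{1+\delta}$ be
nonnegative and independent of $Q$. Then $\E Q(dx)=dx$, and $YQ$ is lognormal
$\star$-scale invariant with $k_\epsilon=K_{\ln(1/\epsilon)}$. On compact sets
it has finite moments of order $1+\gamma$ for all $\gamma\in[0,\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{paths}
The weights in (ii) can be taken with continuous paths whenever each $K_t$ is
the covariance of a continuous Gaussian process. By Proposition
\ref{structure}, this holds for every $k$ that (i) produces from a solution
with continuous weights. By Kolmogorov's criterion, it also holds if $k$ is
H\"older continuous at $0$. It fails for some continuous covariance functions
$k$, and no other choice of weights is then available (Appendix \ref{rough}).
The converse in \cite{ARV} must therefore be read either with this proviso on
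$k$ or with measurable weights. Part (ii) proves it in both readings.
\end{remark}

Rhodes, Sohier and Vargas \cite{RSV} conjectured that their version of goodness
is superfluous. Our proof uses goodness only to obtain \eqref{decay}, and a
short supplement confirms the conjecture for Gaussian weights on the line. The
supplement is not needed for Theorem \ref{main} and is given in Appendix
\ref{nogood}.

\begin{proposition}\label{free}
Theorem \ref{main}(i) remains true without the word ``good''.
\end{proposition}

For example, $k(u)=\lambda^2(1-|u|/T)_+$ with $\lambda^2<2$ gives the lognormal
version of the measure of Barral and Mandelbrot \cite{BM}. The choice
$k(u)=\cos u$ gives a solution that is not good \cite[Section 4.1]{ARV}, and
Proposition \ref{free} brings it within the characterization.

\subsection{Multidimensional results}

\begin{theorem}\label{multi}
Theorem \ref{main} holds on $\R^d$ with the following changes: $[0,1]$ becomes
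$[0,1]^d$, the bound on $k(0)$ becomes $2d/(1+\delta)$, and the kernel is
\eqref{kernel}, its convergence being understood as \eqref{decay}.
\end{theorem}

For $d=1$ this is Theorem \ref{main}. The dimension makes no difference to the
argument, so we prove this version.

\section{Construction of lognormal $\star$-scale invariant random measures}

We begin with part (ii). Assume \eqref{decay}. By \eqref{cocycle}, for
$\epsilon=e^{-s}$ and $t\geq s$,
\begin{equation}\label{prestar}
Q_t\law e^{\omega}(Q_{t-s})^\epsilon,
\end{equation}
where $\omega$ is an independent weight with covariance $K_s$.

\begin{lemma}\label{moments}
If $p>1$ and $pk(0)<2d$, then $\sup_t\E Q_t(I)^p<\infty$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E Q_t(I)^p$ is finite and nondecreasing in $t$. Fix
an integer $n>3$, put $\epsilon=3/n=e^{-s}$, and let $Z=Q_t(I)$ with $t\geq s$.
Cut $I$ into $n^d$ cubes $J$ of side $1/n$, and let $J^*$ be the cube of side
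$\epsilon$ concentric with $J$. Then
$$Z^p=\sum_JQ_t(J)Z^{p-1}\leq2^{p-1}\sum_J\Big(Q_t(J^*)^p+Q_t(J)\,Q_t(I\setminus J^*)^{p-1}\Big).$$
For the first term, use \eqref{prestar} and apply Minkowski's inequality
conditionally on $Q_{t-s}$:
$$\E Q_t(J^*)^p\leq\E e^{p\omega(0)}\,\epsilon^{dp}\,\E Q_{t-s}(I)^p
\leq\epsilon^{dp-p(p-1)k(0)/2}\,\E Z^p .$$
By the Cameron--Martin formula, the second term has expectation
$$\int_J\E\Big[\Big(\int_{I\setminus J^*}e^{K_t(x-y)}Q_t(dy)\Big)^{p-1}\Big]dx
\leq n^{-d}e^{(p-1)\kappa(1/n)}\,\E Z^{p-1}.$$
Summing over $J$ gives
$$\E Z^p\leq2^{p-1}3^d\epsilon^{(p-1)(d-pk(0)/2)}\,\E Z^p
+2^{p-1}e^{(p-1)\kappa(1/n)}\,(\E Z^p)^{1-1/p}.$$
Choose $n$ so large that the first coefficient is at most $1/2$. Then
$\|Z\|_p\leq2^pe^{(p-1)\kappa(1/n)}$ for all $t\geq s$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Lemma \ref{moments} applies to every $p\in(1,1+\delta)$. For $f\in C_c^+$ the
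martingale $Q_n(f)$ is thus bounded in $L^p$. Hence $\E Q(f)=\int f$, and
$YQ(f)\in L^p$ by independence. Now take $t=s+n$ in \eqref{prestar} and let
$n\to\infty$. Applying \eqref{cont} conditionally on the sequence $(Q_n)$, we
obtain $Q\law e^\omega Q^\epsilon$. Multiplying by $Y$ gives \eqref{star}.
\end{proof}

\section{Characterization of lognormal $\star$-scale invariant random measures}

We turn to part (i). Let $M$ be lognormal $\star$-scale invariant. If $M=0$
almost surely, we take $Y=0$ and $k=0$. From now on, $\E M(I)>0$.

\subsection{Ergodic properties}

Let $Y$ be the conditional expectation of $M(I)$ given the translation
invariant events of $M$. Then $\E Y>0$, and $\|Y\|_p\leq\|M(I)\|_p$ for
$p\geq1$. The ergodic theorem for stationary random measures of finite
intensity \cite[Section 12.2]{DVJ} states that $M(T_nB)/|T_nB|\to Y$ almost
surely, for every box $B$ with a corner at the origin and every sequence
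$T_n\uparrow\infty$. For $d=1$ this is Birkhoff's theorem. Inclusion--exclusion
extends the convergence to all boxes with rational corners, so
\begin{equation}\label{ergodic}
M^{e^{-n}}\longrightarrow Y\,dx\qquad\text{almost surely.}
\end{equation}

Since $e^{\omega_\epsilon}>0$, equation \eqref{star} shows that the probability
of $\{M^\epsilon(A)M^\epsilon(B)>0\}$ does not depend on $\epsilon$. If $A$ and
$B$ have nonempty interior, \eqref{ergodic} and Fatou's lemma therefore give
\begin{equation}\label{positive}
\p\big(M^\epsilon(A)M^\epsilon(B)>0\big)\geq\p(Y>0)>0 .
\end{equation}

\subsection{Structure of the weights}

On a small cube a weight acts almost as a random constant, whatever measure it
multiplies.

\begin{lemma}\label{freeze}
Let $\omega$ be a weight with covariance $c$, and let $\sigma$ be an
independent random measure. Fix $a>0$ and $x\in\R^d$, and put
$\Phi_r(\sigma)=\big(\sigma(I_r)\,\sigma(x+I_r)\big)^a$. If
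$0<\E\Phi_r(\sigma)<\infty$ for all small $r$, then
$$\lim_{r\to0}\frac{\E\Phi_r(e^\omega\sigma)}{\E\Phi_r(\sigma)}
=\E e^{a\omega(0)+a\omega(x)}=e^{a^2c(x)+a(a-1)c(0)} .$$
\end{lemma}

\begin{proof}
First let $\sigma$ be deterministic. If $\Phi_r(\sigma)=0$, then
$\Phi_r(e^\omega\sigma)=0$. Otherwise
$\Phi_r(e^\omega\sigma)=(\alpha\beta)^a\Phi_r(\sigma)$, where $\alpha$ and
$\beta$ are the $\sigma$-averages of $e^\omega$ over the two cubes. For every
$q\geq1$, Minkowski's inequality bounds $\|\alpha-e^{\omega(0)}\|_q$ and
$\|\beta-e^{\omega(x)}\|_q$ by
$\sup_{y\in I_r}\|e^{\omega(y)}-e^{\omega(0)}\|_q$. This bound tends to $0$
with $r$ and does not involve $\sigma$. So
$\E(\alpha\beta)^a\to\E e^{a\omega(0)+a\omega(x)}$ uniformly in $\sigma$, and
it remains to integrate over $\sigma$.
\end{proof}

\begin{proposition}\label{structure}
There is a continuous covariance function $k$ such that $k_{e^{-t}}=K_t$ for
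all $t>0$. If $\E M(I)^p<\infty$ for some $p>1$, then $pk(0)\leq2d$.
\end{proposition}

\begin{proof}
Write $c_t=k_{e^{-t}}$ and $c_0=0$.

\emph{Step 1: the measure determines the weights.} Suppose that
$M\law e^\omega M^\epsilon$ for an independent weight with covariance $c$. By
\eqref{positive}, Lemma \ref{freeze} applies to $\sigma=M^\epsilon$ with
$a=1/4$. It expresses $c(x)-3c(0)$ in terms of $\epsilon$ and the law of $M$.
Taking $x=0$ determines $c(0)$, and hence $c$. Now compare \eqref{star} at
ratio $e^{-s-t}$ with two successive uses of \eqref{star}, at ratios $e^{-s}$
and $e^{-t}$. We obtain
\begin{equation}\label{semigroup}
c_{s+t}(x)=c_s(x)+c_t(e^sx).
\end{equation}

\emph{Step 2: the function $k$.} The map $t\mapsto c_t(0)$ is additive and
nonnegative, so $c_t(0)=\lambda t$ for some $\lambda\geq0$. It follows that
$|c_{s+t}-c_s|\leq\lambda t$. Put $g_n=nc_{1/n}$. By \eqref{semigroup},
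\begin{equation}\label{riemann}
c_{m/n}(x)=\frac1n\sum_{j=0}^{m-1}g_n(e^{j/n}x).
\end{equation}
By Bochner's theorem, $g_n$ is the Fourier transform of a measure $\mu_n$ of
mass $\lambda$, and $c_1$ is that of a finite measure $F$. The case $m=n$ of
\eqref{riemann} says that $F$ is an average of images of $\mu_n$ under
dilations of ratio at least $1$. Hence $\mu_n(|\xi|>R)\leq F(|\xi|>R)$, and the
$\mu_n$ are tight. Along a subsequence they converge weakly, so $g_n$ converges
locally uniformly to a continuous covariance function $k$. Taking
$m=\lfloor nt\rfloor$ in \eqref{riemann} and passing to the limit gives
$c_t=K_t$.

\emph{Step 3: the bound on $k(0)$.} Cut $I_{2r}$ into $2^d$ translates of
$I_r$. Since $u\mapsto u^p$ is superadditive,
$$\E M^{1/2}(I_r)^p=2^{-dp}\,\E M(I_{2r})^p\geq2^{-d(p-1)}\,\E M(I_r)^p .$$
By \eqref{star} and Lemma \ref{freeze} with $x=0$ and $a=p/2$, the ratio
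$\E M(I_r)^p/\E M^{1/2}(I_r)^p$ tends to $2^{p(p-1)k(0)/2}$ as $r\to0$.
Therefore $pk(0)/2\leq d$.
\end{proof}

\subsection{Mixing properties}

The next lemma is the only place where goodness is used.

\begin{lemma}\label{good}
If $M$ is good, then \eqref{decay} holds.
\end{lemma}

\begin{proof}
Put $h(r)=\int_r^\infty\theta$, so that
$\int_1^\infty h(r)\,dr/r=\int_1^\infty\theta(u)\ln u\,du<\infty$. Integrating
the Lipschitz bound along a ray gives $|K_1(x)|\leq Ch(|x|)$. For $s\in[0,1]$
and an integer $n\geq0$, \eqref{cocycle} then yields
$$|K_{s+n}(x)|\leq|K_s(x)|+C\sum_{j\geq0}h(e^j|x|)
\leq|K_s(x)|+C\int_{|x|/e}^\infty h(r)\,\frac{dr}{r}.$$
Each $K_s$ tends to $0$ at infinity. The convergence is uniform in $s\in[0,1]$,
because $s\mapsto K_s(x)$ is $k(0)$-Lipschitz.
\end{proof}

We come to the main estimate. A weight that is almost uncorrelated beyond
distance $\tau$ hardly changes the total mass, provided that the
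\emph{weighted} measure is spread out at scale $\tau$. The variance of the
weight may be arbitrarily large.

\begin{lemma}\label{lln}
Let $\sigma$ be a random measure with integrable total mass $W$. Let $\omega$
be an independent weight whose covariance satisfies $c(x)\leq\eta$ for
$|x|\geq\tau$, where $\eta\geq0$. Put $N=e^\omega\sigma$, $Z=N(\R^d)$ and
$$V=\Big(\iint_{|x-y|<\tau}N(dx)N(dy)\Big)^{1/2}.$$
Then
$$\E|Z-W|\leq\E V+\sqrt{2\,\E W\,\E V}+\sqrt{e^\eta-1}\;\E W .$$
\end{lemma}

\begin{proof}
Let $U=(Z^2-V^2)^{1/2}$. Then $Z-V\leq U\leq Z$, and $U^2$ is the mass that
$N\otimes N$ gives to $\{|x-y|\geq\tau\}$. Write $\E_\sigma$ for the
expectation given $\sigma$. By \eqref{gauss}, $\E_\sigma Z=W$ and
$\E_\sigma U^2\leq e^\eta W^2$. Hence
$$\E_\sigma(U-W)^2\leq e^\eta W^2-2W(W-\E_\sigma V)+W^2
=(e^\eta-1)W^2+2W\,\E_\sigma V,$$
and so $\E_\sigma|U-W|\leq\sqrt{e^\eta-1}\,W+\sqrt{2W\,\E_\sigma V}$. Take
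expectations, apply the Cauchy--Schwarz inequality to the last term, and use
$|Z-U|\leq V$.
\end{proof}

To make $V$ small we only need the following qualitative fact.

\begin{lemma}\label{atoms}
Almost surely, $M$ has no atoms.
\end{lemma}

\begin{proof}
For real $s$ let $\phi(s)=\E\sum_xM(\{x\})^{1+is}$, the sum being over the
atoms in $I$. The moduli of the terms add up to at most $M(I)$, so $\phi$ is
continuous. An atom $y\in I_2$ of $M$ produces an atom $y/2\in I$ of
$e^{\omega_{1/2}}M^{1/2}$, with mass $2^{-d}e^{\omega_{1/2}(y/2)}M(\{y\})$.
Thus \eqref{star}, \eqref{gauss} and stationarity give
$$\phi(s)=2^{-ids}\,e^{(is-s^2)k_{1/2}(0)/2}\,\phi(s).$$
The factor differs from $1$ for small $s\neq0$: its modulus is less than $1$ if
$k_{1/2}(0)>0$, and otherwise it equals $2^{-ids}$. So $\phi(s)=0$ for these
$s$, and $\phi(0)=0$ by continuity. There is thus no atom in $I$, nor, by
stationarity, anywhere else.
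\end{proof}

\subsection{Characterization of the measure $M$}

\begin{proof}[Proof of part (i)]
Take $k$ from Proposition \ref{structure}. It satisfies \eqref{decay} by Lemma
\ref{good}. Construct $\Omega_n$, $Q_n$ and $Q$ as in Section \ref{gmc}, at
integer times and independently of $M$. In particular $Q$ is independent of
$Y$. For $m\leq n$ put
$$M_{m,n}=e^{\Omega_m}M^{e^{-n}}.$$
By \eqref{star} and Proposition \ref{structure}, $M_{n,n}\law M$ for every $n$.

Fix $f\in C_c^+$ and $\tau>0$. Apply Lemma \ref{lln} to $\sigma=fM_{m,n}$ and
to the weight $\Omega_n-\Omega_m$, whose covariance is $K_{n-m}(e^m\cdot)$. We
may take $\eta=\kappa(e^m\tau)$. The measure $N=fM_{n,n}$ has the law of $fM$,
so the quantities
$$\E W=\E M(f)=:w,\qquad
\E V=\E\Big[\Big(\iint_{|x-y|<\tau}f(x)f(y)\,M(dx)M(dy)\Big)^{1/2}\Big]=:v(\tau)$$
depend on neither $m$ nor $n$. Therefore
$$\sup_{n\geq m}\E\big|M_{n,n}(f)-M_{m,n}(f)\big|
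\leq v(\tau)+\sqrt{2w\,v(\tau)}+w\sqrt{e^{\kappa(e^m\tau)}-1}.$$
The last term vanishes as $m\to\infty$, by \eqref{decay}. Moreover
$v(\tau)\to0$ as $\tau\to0$, by Lemma \ref{atoms} and dominated convergence
with bound $M(f)$. Hence
\begin{equation}\label{uniform}
\lim_{m\to\infty}\,\sup_{n\geq m}\E\big|M_{n,n}(f)-M_{m,n}(f)\big|=0 .
\end{equation}

For fixed $m$, \eqref{ergodic} and \eqref{cont}, applied conditionally on $M$,
show that $M_{m,n}(f)\to YQ_m(f)$ in probability as $n\to\infty$. Also
$YQ_m(f)\to YQ(f)$ almost surely as $m\to\infty$. Together with
\eqref{uniform}, these two limits give $M_{n,n}(f)\to YQ(f)$ in probability.
Every $M_{n,n}(f)$ has the law of $M(f)$, and $f$ is arbitrary, so $M\law YQ$.

Finally, if $M(I)\in L^{1+\delta}$, then $Y\in L^{1+\delta}$, and Proposition
\ref{structure} gives $k(0)\leq2d/(1+\delta)$. This proves Theorems \ref{main}
and \ref{multi}.
\end{proof}

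\appendix
\section{Proofs of the complementary statements}

\subsection{Removing goodness on the line}\label{nogood}

The idea is that too much variance at low frequencies would force $M$ to
vanish. We detect this with a fractional moment and a change of measure, a
device familiar from disordered systems \cite{DGLT}.

\begin{proof}[Proof of Proposition \ref{free}]
Let $d=1$ and $\E M(I)>0$. It suffices to prove \eqref{decay} for the function
$k$ of Proposition \ref{structure}. Let $\mu$ and $F_t$ be the spectral
measures of $k$ and $K_t$. Let $\varphi$ be the Fej\'er kernel, that is, the
probability density with Fourier transform $\hat\varphi(\xi)=(1-|\xi|)_+$. With
$\omega=\omega_{e^{-t}}$, put
$$G=\int\varphi(y)\big(\omega(y)-\E\omega(y)\big)\,dy,\qquad
u_t=\int\hat\varphi\,dF_t=\int\!\!\int_0^t(1-e^s|\xi|)_+\,ds\,\mu(d\xi).$$
Then $\E G^2=\int\hat\varphi^2\,dF_t\leq u_t$. For $x\in I$ we have
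$\Cov(G,\omega(x))=\int\hat\varphi(\xi)\cos(x\xi)\,F_t(d\xi)\geq u_t/2$, since
$\cos1>1/2$. Consequently $\E e^{G/4}\leq e^{u_t/32}$ and
$\E e^{\omega(x)-G/4}\leq e^{u_t/32-u_t/8}$. The variable
$Z=(e^\omega M^{e^{-t}})(I)$ has the law of $M(I)$, so the Cauchy--Schwarz
inequality gives
$$0<\Big(\E\sqrt{M(I)}\Big)^2\leq\E\big[Ze^{-G/4}\big]\,\E\big[e^{G/4}\big]
\leq e^{-u_t/16}\,\E M(I).$$
Thus $u_t$ is bounded in $t$. Since
$\int_0^\infty(1-e^s|\xi|)_+\,ds\geq\ln_+(1/|\xi|)-1$, we conclude that
$\int\ln_+(1/|\xi|)\,\mu(d\xi)<\infty$. In particular $\mu(\{0\})=0$.

For $0<a\leq b$, the second mean value theorem gives
$|\int_a^b\cos u\,du/u|\leq2/a$. Splitting the integral at $1$ when $a<1$, we
see that it is also bounded by the decreasing function
$\psi(a)=\ln_+(1/a)+2\min(1,1/a)$. For $|x|\geq R\geq1$ it follows that
$$|K_t(x)|=\Big|\int\!\!\int_{|x\xi|}^{e^t|x\xi|}\frac{\cos u}{u}\,du\,\mu(d\xi)\Big|
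\leq\int\psi(R|\xi|)\,\mu(d\xi).$$
The right-hand side tends to $0$ as $R\to\infty$, by dominated convergence.
\end{proof}

\subsection{Weights without continuous paths}\label{rough}

Here is the example announced in Remark \ref{paths}. Let $k$ be even, with
$k(0)=1$ and $k(r)=1-(\ln(1/r))^{-1/2}$ for $0<r\leq e^{-2}$. Continue $k$
along its tangent line until it reaches $0$, and by $0$ afterwards. Then $k$ is
continuous, convex and nonincreasing on $[0,\infty)$, so it is a covariance
function by P\'olya's criterion. Theorem \ref{main}(ii) applies with
$\delta=1$ and $Y=1$. By Step 1 in the proof of Proposition \ref{structure},
any weight in \eqref{star} at ratio $e^{-t}$ has covariance $K_t$.

Monotonicity of $k$ gives $K_t(0)-K_t(r)\geq t(\ln n)^{-1/2}$ for $|r|\geq1/n$
and $n\geq8$. Sudakov's inequality states that $n$ centered jointly Gaussian
variables at mutual $L^2$ distance at least $\rho$ have expected maximum at
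least $c_0\rho\sqrt{\ln n}$, with $c_0>0$ universal. The expected maximum of
the centered weight over the points $1/n,2/n,\dots,1$ is therefore at least
$c_0\sqrt{t}\,(\ln n)^{1/4}$, which is unbounded in $n$. A continuous Gaussian
process has an integrable supremum on $[0,1]$, so this weight has no continuous
version.

\begin{thebibliography}{99}

\bibitem{ARV} Allez, R., Rhodes, R., Vargas, V.: Lognormal $\star$-scale
invariant random measures, \emph{Probab. Theory Related Fields} \textbf{155}
(2013), 751--788. arXiv:1102.1895.

\bibitem{BM} Barral, J., Mandelbrot, B.B.: Multifractal products of cylindrical
pulses, \emph{Probab. Theory Related Fields} \textbf{124} (2002), 409--430.

\bibitem{BP} Berestycki, N., Powell, E.: \emph{Gaussian free field and
Liouville quantum gravity}, arXiv:2404.16642.

\bibitem{DVJ} Daley, D.J., Vere-Jones, D.: \emph{An Introduction to the Theory
of Point Processes}, Vol. II, 2nd edition, Springer (2008).

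\bibitem{DGLT} Derrida, B., Giacomin, G., Lacoin, H., Toninelli, F.L.:
Fractional moment bounds and disorder relevance for pinning models,
\emph{Comm. Math. Phys.} \textbf{287} (2009), 867--887.

\bibitem{DRSV} Duplantier, B., Rhodes, R., Sheffield, S., Vargas, V.: Critical
Gaussian multiplicative chaos: convergence of the derivative martingale,
\emph{Ann. Probab.} \textbf{42} (2014), 1769--1808.

\bibitem{JS} Junnila, J., Saksman, E.: Uniqueness of critical Gaussian chaos,
\emph{Electron. J. Probab.} \textbf{22} (2017). arXiv:1506.05099.

\bibitem{Kah} Kahane, J.-P.: Sur le chaos multiplicatif, \emph{Ann. Sci. Math.
Qu\'ebec} \textbf{9} (1985), 105--150.

\bibitem{KP} Kahane, J.-P., Peyri\`ere, J.: Sur certaines martingales de Benoit
Mandelbrot, \emph{Adv. Math.} \textbf{22} (1976), 131--145.

\bibitem{Man} Mandelbrot, B.B.: Intermittent turbulence in self-similar
cascades: divergence of high moments and dimension of the carrier,
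\emph{J. Fluid Mech.} \textbf{62} (1974), 331--358.

\bibitem{RSV} Rhodes, R., Sohier, J., Vargas, V.: L\'evy multiplicative chaos
and star scale invariant random measures, \emph{Ann. Probab.} \textbf{42}
(2014), 689--724.

\bibitem{RV} Rhodes, R., Vargas, V.: Gaussian multiplicative chaos and
applications: a review, \emph{Probab. Surv.} \textbf{11} (2014), 315--392.

\end{thebibliography}
\end{document}
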